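\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Data-dependent probability estimation: the minimax exponent exceeds $2/3$}
\vspace{.5cm}

\begin{quotation}
\noindent{\it Abstract:}
We study the estimation of the probability of an event that a known but arbitrary rule has selected from the same $n$ observations. For distributions on $d$ points and for Gaussian shifts in dimension $d$, the minimax squared error is known to be $O(d^{3/4}/n)$ when $n\geq d$. The strongest lower bound so far, announced without proof, is of order $d^{2/3}/n$. We show that the latter is not the minimax rate: for a universal $\kappa>0$, the risk is at least of order $d^{2/3+\kappa}/n$, for $n\geq d$ in the Gaussian model and for $n$ larger than a power of $d$ in the discrete one. The priors are hierarchical random codes. They rest on the fact that a suitable non-quadratic Hopf--Lax operator strictly decreases the quadratic variation of Brownian motion. The exact exponent remains unknown.
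\end{quotation}

\section{Introduction}
\subsection{Motivation}
Let $S=(X_1,\ldots,X_n)$ be an i.i.d.\ sample from an unknown distribution $P$, and let $\mathcal G$ be a known rule that maps each sample to an event. We wish to estimate $P(\mathcal G(S))$ from $S$ alone. The test error of a trained classifier and the missing mass are both of this form. No stability is required of $\mathcal G$, so neither a holdout set nor cross-validation applies. For a family $\mathcal P$, the difficulty of the problem is measured by
$$\sup_{\mathcal G}\ \inf_{\hat p}\ \sup_{P\in\mathcal P}\ \E\big[(\hat p(S)-P(\mathcal G(S)))^2\big],$$
where $\hat p$ may be randomized and may depend on $\mathcal G$. We write $\mathcal R_D(n,d)$ for this risk when $\mathcal P$ consists of all distributions on $d$ points, and $\mathcal R_G(n,d)$ when $\mathcal P=\{\mathcal N(\theta,I_d):\theta\in\R^d\}$. Behind both lies a question of post-selection inference. Given $Y\sim\mathcal N(\theta,I_d)$ and a unit vector $\mathbf u(Y)$ selected from the data, how well can the contrast $\langle\mathbf u(Y),\theta\rangle$ be estimated? We denote by $\mathcal R_L(d)$ the corresponding minimax squared error for the worst rule $\mathbf u$.

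Gastpar et al.\ \cite{GNSW1,GNSW2} raised the problem for the error of learning algorithms, and showed that $\sqrt d$ observations are needed. The formulation for general events is due to Feldman, Kale, Raman, Talwar and Tewari (see \cite{FKMT}). Estimating $P$ itself gives the rate $d/n$. By combining sample amplification \cite{AGSV,AGHSV} with multiplicative weights, Feldman, Kale, Majid and Talwar \cite{FKMT} improved this to
\begin{equation}\label{upper}
\mathcal R_D(n,d)+\mathcal R_G(n,d)\leq Cd^{3/4}/n,\qquad n\geq d.
\end{equation}
They prove that $\mathcal R_D(n,d)\geq c\sqrt d/n$ in this range, and they announce, without proof, the lower bound $cd^{2/3}/n$ for $n\gtrsim d\log d$. The optimal dependence on $d$ is left open in their Section~9.

The exponent $2/3$ is a natural candidate. Split the coordinates into $d/b$ blocks and put in each block a random code whose rate equals the capacity. The log-likelihood of a block fluctuates by $\sqrt b$ \cite{PPV}. So, with probability of order $b^{-1/2}$, the posterior hesitates between decoding the block and not decoding it, which creates a direction of variance $b$. Some block is in this state as long as $d/b^{3/2}\geq1$, that is, for $b\leq d^{2/3}$.

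\subsection{Our strategy and our contributions}
Our main result, Theorem~\ref{th:rates}, shows that this barrier can be broken by a power of $d$ in the three problems above. It follows from Theorem~\ref{th:cov}, which provides priors whose posterior covariance has expected operator norm at least $cd^{2/3+\kappa}$.

To obtain these priors, we link the blocks by parity checks, so that decoding one block helps to decode others. The set of decoded blocks is then close to the ground state of a ferromagnet in a random field. Blocks are decoded in avalanches, and a large eigenvalue appears while an avalanche is under way. The exponent $2/3$ corresponds to avalanches of size $s$ whose thresholds are spread over a width $s^{-1/2}$, as for an average of $s$ independent variables. Theorem~\ref{th:net} gives ferromagnets that beat this square-root law by a polynomial factor. They are built by iterating an operation that reduces the noise by a constant factor (Proposition~\ref{pr:gain}).

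We do not close the gap with \eqref{upper}. The constant $\kappa$ is small and we have not computed it. What is settled is that the optimal exponent lies in $(2/3,3/4]$, so that no estimator attains the announced lower bound, even up to logarithmic factors.

Several ingredients are classical. The code is a Tanner-type construction \cite{Tanner}, analysed by information-density arguments \cite{VH}, and we follow its posterior in time as in stochastic localization \cite{Eldan}. The unperturbed step is Burgers' equation with Brownian data \cite{Sinai,Bertoin}. Its stability under quadratic couplings is known in the physics of avalanches \cite{LDW}, and general fluxes are studied in \cite{MS}. To our knowledge, the strict gain and its iteration are new.

\subsection{Overview and notations}
Section~\ref{sec:method} describes the construction. Its properties are stated in Section~\ref{sec:aval} and the statistical lower bounds in Section~\ref{sec:rates}. Section~\ref{sec:proofs} contains the proofs, with three technical lemmas deferred to the Appendix.

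We write $|\cdot|$ for the Euclidean norm or the cardinality, and $\|\cdot\|$ for the operator norm. The letters $c,C$ denote positive constants that may change from line to line, and $B$ is a two-sided standard Brownian motion. For a process $U$ on $\R$, we set
$$O_U(r)=\sup_{|s|,|s'|\leq r}|U(s)-U(s')|.$$
The isotonic regression of a function $y$ is the slope of the greatest convex minorant of $\int y$:
$$\iso\, y(q)=\sup_{a<q}\ \inf_{b>q}\ \frac1{b-a}\int_a^by .$$
A {\em block} is a maximal interval on which $\iso\,y$ is constant.

\section{Methodology}\label{sec:method}
\subsection{Posterior covariance and networks}
Let $\theta\sim\pi$ and $Y=\theta+Z$ with $Z\sim\mathcal N(0,I_d)$. All our lower bounds are expressed through
$$\Gamma(d)=\sup_\pi\ \E\big\|\mathrm{Cov}(\theta\,|\,Y)\big\|,$$
where $\pi$ ranges over the finitely supported priors on the centered ball of radius $\sqrt d$. Our priors are encoded by the following objects.

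\begin{definition}
A {\em network} consists of a finite set $\Vc$ of nodes, a subset $\Lc$ of leaves, real weights $a_v$ on the nodes and nonnegative weights $J_e$ on the pairs of nodes. The weights may be random. Let $(G_v)_{v\in\Lc}$ be i.i.d.\ standard Gaussian variables, independent of the weights. For $D\subset\Vc$ and a field $h\in\R$, we set
$$F_h(D)=\sum_{v\in D}a_v+\sum_{e\subset D}J_e+\sum_{v\in D\cap\Lc}(G_v+h).$$
The set $D$ is {\em $\gamma$-optimal at $h$} if $F_h(D)\geq\max F_h-\gamma$.
\end{definition}
Leaves will be blocks of coordinates. The other nodes will be parity checks, which use no coordinate. The set $D$ will be the set of decoded nodes, and $h$ will be the signal-to-noise ratio.

\subsection{Smoothing}
A {\em pair} is a bounded stationary c\`adl\`ag process $U=(u,w)$ on $\R$ such that $q\mapsto q+w(q)$ is nondecreasing. We think of $u$ as the derivative of a random landscape, and of $q+w(q)$ as the normalized number of decoded leaves at position $q$. We write $U\in\Tc(A)$ if
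$$\P(O_U(r)>x)\leq A\,\mathsf t(r,x)\quad\mbox{for all }r\geq1,\ x>0,\qquad\mbox{where}\quad\mathsf t(r,x)=(r^{3/4}/x)^{16}+rx^{-5}.$$

A {\em well} is a random convex function $V_\omega$ with $V_\omega(0)=0$ and
$$V_\omega'(x)=\mu x+g(x+\omega),$$
where $\mu>0$, the function $g$ is smooth and periodic with $|g'|\leq\mu/2$, and $\omega$ is uniform over a period and independent of $U$. Let $\hat q(m)$ be the largest maximizer of $q\mapsto\int_0^qu-V_\omega(q-m)$. It is nondecreasing in $m$. The {\em smoothed pair} $\widetilde U=(\tilde u,\tilde w)$ is defined by
\begin{equation}\label{smooth}
\tilde u(m)=V_\omega'(\hat q(m)-m),\qquad\tilde w(m)=w(\hat q(m))+\hat q(m)-m .
\end{equation}
Thus $\tilde u$ is the derivative of the maximal value. With $\bar\mu=3\mu/2$, the function $\tilde u(m)+\bar\mu m$ is nondecreasing. For any pair with this property, we measure the noise at lag $\ell$ by
$$\varphi(\ell)=\ell^{-1}\,\E\big[(\tilde u(\ell)-\tilde u(0)+\bar\mu\ell)^2\big].$$
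The function $\varphi$ is nondecreasing. Indeed, $\varphi(\ell)$ is the integral of $(1-|r|/\ell)_+$ against the reduced second moment measure of a stationary random measure.

We shall compare $\varphi$ with a more tractable quantity. Let $M(q)=\inf\{m:\hat q(m)\geq q\}$ and $f(q)=V_\omega''(q-M(q))$, and set
\begin{equation}\label{Lambda}
\Lambda_u(\ell)=\int_\R\E\Big[f(0)f(r)\Big(1-\frac{|M(r)-M(0)|}{\ell}\Big)_+\Big]dr .
\end{equation}
For any real $c$, we have
\begin{equation}\label{shift}
V'_\omega(x)-c=V'_{\omega+c/\mu}(x-c/\mu).
\end{equation}
Hence $\Lambda_u$ only depends on the law of $u-u(0)$, and \eqref{Lambda} also makes sense for $u=B$.

\subsection{Averaging}
Let $\widetilde U_1,\ldots,\widetilde U_N$ be independent copies of a pair. Let $\zeta$ be an independent stationary Brownian motion reflected in $[-K,K]$. Given $\e>0$, $\tau\in[0,1]$ and $Q>0$, the {\em averaged pair} is
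\begin{equation}\label{average}
u(s)=\frac1{\sqrt{N\e Q}}\sum_{i=1}^N\tilde u_i(\e s)+\tau\zeta(s),\qquad w(s)=\frac1{N\e}\sum_{i=1}^N\tilde w_i(\e s).
\end{equation}
The role of $\zeta$ is only to adjust the variance.

\subsection{Discussion}
When $\e$ is small and $N$ is large, the first sum in \eqref{average} is close to a Brownian motion of variance $\varphi(\e)/Q$. So we may alternate \eqref{smooth} and \eqref{average} indefinitely, provided that smoothing turns a standard Brownian input into an output with $\varphi\leq Q$. Each round then improves on the square-root law by the factor $Q^{-1/2}$. For a parabolic well one finds $\Lambda_B(0+)=1$, and nothing is gained. We must therefore find a well for which $Q<1$, and show that the same $N$ works in every round.

\section{Sharp avalanches}\label{sec:aval}
The gain comes from the following result.
\begin{proposition}\label{pr:gain}
There exists a well such that $\lim_{\ell\to0}\Lambda_B(\ell)<1$.
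\end{proposition}
We fix this well from now on, together with $\ell_1\in(0,1)$ and $Q<1$ such that
\begin{equation}\label{ell1}
\sqrt{\Lambda_B(\ell_1)}+\bar\mu\sqrt{\ell_1}<\sqrt Q .
\end{equation}
Let $\mathcal O(A')$ be the class of pairs $\widetilde U\in\Tc(A')$ such that $\tilde u(m)+\bar\mu m$ is nondecreasing and $\varphi(\ell_1)\leq Q$. We say that $U$ is {\em $\eta$-Brownian} if the law of $u-u(0)$ is within Prokhorov distance $\eta$ of the law of $B$, for a fixed metric of locally uniform convergence. The next two propositions close the induction.

\begin{proposition}\label{pr:smooth}
For every $A$, there exist $A'$ and $\eta>0$ such that, if $U\in\Tc(A)$ is $\eta$-Brownian, then $\widetilde U\in\mathcal O(A')$.
\end{proposition}

\begin{proposition}\label{pr:average}
There exists $A$ with the following property. Given $A'$ and $\eta>0$, let $K$ be a large enough integer, and then let $N$ be large enough. For every $\widetilde U\in\mathcal O(A')$, there exist $\e\in[K^{-2K},K^{-2}]$ and $\tau\in[0,1]$ such that the averaged pair belongs to $\Tc(A)$ and is $\eta$-Brownian.
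\end{proposition}

After $L$ rounds we obtain the following networks.

\begin{theorem}\label{th:net}
There exist $c,C>0$ such that, for every large $L$, there are a network, a list of nodes $v_1,\ldots,v_p$, and numbers $s_*\geq1$ and $\gamma,h_1\in[e^{-CL},1]$ with the following properties. The number of nodes and the absolute values of the weights are at most $e^{CL}$, and
\begin{equation}\label{merit}
\frac{\sqrt{s_*}}{|\Lc|\,h_1}\geq e^{cL}.
\end{equation}
With probability at least $1/10$, there exist an index $j$ and a set $\Cc\subset\Lc$ with $|\Cc|\geq s_*$ such that:
\begin{itemize}
\item[(a)] every $\gamma$-optimal set at $0$ contains $v_1,\ldots,v_{j-1}$ and does not contain $v_j$;
\item[(b)] every $\gamma$-optimal set at $h_1$ contains $v_j$;
\item[(c)] for every $h\in[0,h_1]$, a $\gamma$-optimal set at $h$ contains $\Cc$ if it contains $v_j$, and is disjoint from $\Cc$ otherwise.
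\end{itemize}
\end{theorem}
In words, $s_*$ leaves flip together within a window of length $h_1$. For independent leaves, or for leaves tied rigidly in groups, the left-hand side of \eqref{merit} stays bounded.

\section{Rates of convergence}\label{sec:rates}
\begin{theorem}\label{th:cov}
There exist universal constants $c,\kappa>0$ such that $\Gamma(d)\geq c\,d^{2/3+\kappa}$ for every $d\geq1$.
\end{theorem}

\begin{theorem}\label{th:rates}
There exist universal constants $c,C,\kappa>0$ such that, for every $d\geq2$,
$$\mathcal R_L(d)\geq c\,d^{2/3+\kappa},\qquad\mathcal R_G(n,d)\geq\frac{c\,d^{2/3+\kappa}}{n}\ \mbox{ if }n\geq d,\qquad\mathcal R_D(n,d)\geq\frac{c\,d^{2/3+\kappa}}{n}\ \mbox{ if }n\geq Cd^{C}.$$
\end{theorem}
The selected events are simple. They are half-spaces in the Gaussian model. In the discrete model, they are error regions of binary classifiers on $\lfloor d/2\rfloor$ points, so the bound applies to the test error of a known learning algorithm.

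\section{Proofs}\label{sec:proofs}
Propositions~\ref{pr:gain}, \ref{pr:smooth} and \ref{pr:average} are proved in Section~\ref{sec:p1}. They are assembled into a finite network in Section~\ref{sec:p2}. The network is turned into a prior in Section~\ref{sec:p3}, and Theorem~\ref{th:rates} is deduced in Section~\ref{sec:p4}. We rely on three lemmas, proved in the Appendix.

\begin{lemma}\label{le:max}
Let $X_1,\ldots,X_N$ be i.i.d.\ bounded c\`adl\`ag processes on $[0,r]$, and let $\Xi=\sup|\sum_i(X_i-\E X_i)|$.
\begin{itemize}
\item[(i)] If $X_1$ is nondecreasing and $X_1(0)=0$, then $\E\,\Xi^2\leq CN\,\E X_1(r)^2$.
\item[(ii)] If $X_1$ is centered, then $\P(\Xi>x)\leq C(\E\,\Xi/x)^{16}+CN\,\P(\sup|X_1|>x/256)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{le:entropy}
For every pair and every real $t$, we have $\E e^{t\tilde u(0)}\leq\E e^{tu(0)}$.
\end{lemma}

\begin{lemma}\label{le:iso}
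Let $y(q)=\mu q+g(q+\omega)-\sigma B(q)$ on $\R$ or on $[0,T]$, where $\mu\in[1/2,1]$, $|g'|\leq\mu/2$ and $\sigma^2\in[1,2]$.
\begin{itemize}
\item[(i)] Almost surely, a given point $q$ is interior to a block, whose length has uniformly bounded moments of all orders. This block varies continuously when $y$ is replaced by $y+tp$, with $p$ Lipschitz and $t\to0$. The derivative of $\iso(y+tp)(q)$ at $t=0$ is the average of $p$ over the block.
\item[(ii)] Adding a nonincreasing function to $y$ can only merge blocks.
\item[(iii)] On $\R$, if $g=0$, the block containing $0$ has a length distributed as $(\sigma/\mu)^2\chi^2_1$, and $0$ is uniform in it. Denote this law by $\varpi$. If $\mu=1$, the lengths $\lambda$ and level differences $t>0$ of the other blocks form, on each side, independent Poisson processes of intensity $\lambda^{-1}\varpi(d\lambda)\,dt$.
\end{itemize}
\end{lemma}

\subsection{Proofs for smoothing and averaging}\label{sec:p1}
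We begin with some facts that hold for pairs and for $u=B$. By optimality of $\hat q(m)$,
\begin{equation}\label{between}
u(\hat q(m))\leq\tilde u(m)\leq u(\hat q(m)-).
\end{equation}
Almost surely, $M(q)$ is the root in $m$ of $\iso\big(V_\omega'(\cdot-m)-u\big)(q)=0$. Since $V''_\omega\geq\mu/2$, it is a Lipschitz function of $u$ for the uniform norm. For a small constant $\delta$ and for large $r_0$, consider the event
$$\Omega(r_0)=\{O_u(r)\leq\delta r\mbox{ for all }r\geq r_0\}.$$
On this event, the values $M(q)$ for $|q|\leq r_0$ only depend on $u$ restricted to $[-Cr_0,Cr_0]$. Moreover, \eqref{between} gives $|M(r)-M(0)|>1$ for $|r|\geq r_0$. Under $\Tc(A)$, a dyadic union bound gives $\P(\Omega(r_0)^c)\leq CAr_0^{-4}$, and the same holds for $B$. So, for $\ell\leq1$, the expectation in \eqref{Lambda} is $O((1+|r|)^{-4})$.

\subsubsection{Proof of Proposition~\ref{pr:gain}}
We take $u=\sigma B$. It is enough to find a well and a value of $\sigma$ such that $\Lambda_{\sigma B}(0+)<\sigma^2$, since we can then divide the well by $\sigma$.

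\medskip
\noindent$[1]$ {\em A formula for the limit.} Let $X_\psi$ be the isotonic regression of $q\mapsto\mu q+g(q+\psi)-\sigma B(q)$. Let $I$ be its block containing $0$ and $\lambda=|I|$. A bar denotes the average over $I$.

The number $M(q)$ solves $X_{\omega-m}(q)=\mu m$. Put $\psi=\omega-M(0)$. Then $M(r)=M(0)$ exactly when $r\in I$, and $f(r)=\mu+g'(r+\psi)$ on $I$. Furthermore $\omega=\psi+X_\psi(0)/\mu$. By Lemma~\ref{le:iso}(i), the derivative of this expression in $\psi$ is $(\mu+\overline{g'})/\mu$. Given $B$, this is therefore the density of $\psi$, modulo the period, with respect to the uniform law. By dominated convergence,
\begin{equation}\label{QV}
\Lambda_{\sigma B}(0+)=\E\Big[f(0)\int_If\Big]=\frac1\mu\,\E\big[\lambda(\mu+\overline{g'})^3\big],
\end{equation}
where the phase is uniform in the last expectation. We have replaced $f(0)$ by its average over $I$, which is allowed by stationarity. From now on the phase is uniform, and we call it $\omega$ again.

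We choose
$$\mu=1-a,\qquad g=ag_0,\qquad g_0(x)=\frac{\sin kx}{k},$$
and we write $\lambda_a$ for the corresponding length. The frequency $k$ will be small and fixed, and $a\downarrow0$. Let $c(q)=\cos k(q+\omega)$. Expanding \eqref{QV} and using stationarity again,
\begin{equation}\label{expand}
\Lambda_{\sigma B}(0+)=\mu^2\,\E\lambda_a+3\mu a\,\E[\lambda_ac(0)]+3a^2\,\E[\lambda_a\bar c^{\,2}]+O(a^3).
\end{equation}
We denote by $\langle\cdot\rangle$ the integral over $\sigma^2\in[1,2]$. We also set $z(\lambda)=(e^{ik\lambda}-1)/(ik\lambda)$. By Lemma~\ref{le:iso}(iii), the first three moments of $\lambda_0$ are $\sigma^2$, $3\sigma^4$ and $15\sigma^6$, and the fourth is $105\sigma^8$.

\medskip
\noindent$[2]$ {\em The third term.} Averaging over $\omega$ and using $|z(\lambda)|^2=1-k^2\lambda^2/12+k^4\lambda^4/360+O(k^6\lambda^6)$, we get
\begin{equation}\label{T3}
\lim_{a\to0}3\,\E[\lambda_a\bar c^{\,2}]=\tfrac32\,\E\big[\lambda_0|z(\lambda_0)|^2\big]=\tfrac32\sigma^2-\tfrac{15}8k^2\sigma^6+O(k^4).
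\end{equation}

\medskip
\noindent$[3]$ {\em The first term.} We use Gaussian integration by parts, as in the computation of the degrees of freedom of isotonic regression \cite{MW}. Keep $\mu$ fixed and let
$$y(q)=\mu q+a'g_0(q+\omega)-\sigma B(q),\qquad\mathsf D(\sigma^2,a')=\E\int_0^T(y-\iso\,y)^2,$$
where the regression is taken on $[0,T]$. The integral is the squared distance from $y$ to a convex cone of $L^2[0,T]$, so its gradient $2(y-\iso\,y)$ is Lipschitz. By Lemma~\ref{le:iso}(i), its Hessian is almost surely $2(\mathrm{Id}-\Pi)$, where $\Pi$ averages over the blocks.

On a fixed interval of length $\lambda$, we have $\E\int(B-\bar B)^2=\lambda^2/6$. Taking the trace of $\mathrm{Id}-\Pi$ against the covariance of $B$, we obtain
$$\partial_{\sigma^2}\mathsf D=\frac16\,\E\sum_{\rm blocks}\lambda^2,\qquad\partial^2_{a'}\mathsf D=2\,\E\int_0^T\big((\mathrm{Id}-\Pi)g_0(\cdot+\omega)\big)^2 .$$
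Moreover $\partial_{a'}\mathsf D=0$ at $a'=0$, because $\omega$ is uniform. We now compute
$$\mathsf D(2,a)-\mathsf D(1,a)-\mathsf D(2,0)+\mathsf D(1,0)$$
in two ways, divide by $T$ and let $T\to\infty$. The blocks on $[0,T]$ agree with those on $\R$, except inside the two blocks of $\R$ that contain $0$ and $T$, whose contribution is $O(1)$. Using the continuity in Lemma~\ref{le:iso}(i), we find
$$\tfrac16\big\langle\E\lambda_a-\sigma^2/\mu^2\big\rangle=a^2\,[W(2)-W(1)]+o(a^2),$$
where $W(\sigma^2)$ is the expected variance of $g_0(\cdot+\omega)$ over $I$ when $a=0$. Explicitly,
$$W(\sigma^2)=\frac{1-\E|z(\lambda_0)|^2}{2k^2}=\frac{\sigma^4}8-\frac{7}{48}k^2\sigma^8+O(k^4).$$
Therefore
\begin{equation}\label{T1}
\big\langle\mu^2\,\E\lambda_a-\sigma^2\big\rangle=a^2\big\langle\tfrac32\sigma^2-\tfrac72k^2\sigma^6+O(k^4)\big\rangle+o(a^2).
\end{equation}

\medskip
\noindent$[4]$ {\em The second term.} Passing from $0$ to $a$ adds to $y$ the function $ap$, where $p(q)=g_0(q+\omega)-q$ is nonincreasing. So blocks only merge and $\lambda_a\geq\lambda_0$. Since $\E[\lambda_0c(0)]=0$,
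\begin{equation}\label{split}
\E[\lambda_ac(0)]=\E[\lambda_a-\lambda_0]-\E\big[(\lambda_a-\lambda_0)(1-c(0))\big].
\end{equation}
By \eqref{T1}, $\langle\E[\lambda_a-\lambda_0]\rangle=2a\langle\sigma^2\rangle+O(a^2)$. The last integrand in \eqref{split} is nonnegative, so we may bound it from below by counting some of the mergers only.

Fix $\delta>0$. Let $I_1$ be an unperturbed block and let $I_2$ be the next block to its right of length at least $\delta$. Assume that both lengths are in $[\delta,1/\delta]$ and that the levels differ by $at$, with $t$ bounded. As $a\to0$, the distance between $I_1$ and $I_2$ tends to $0$ in probability. Suppose that they do not merge. Then there is a point between them such that the average of the perturbed function from the left end of $I_1$ to this point is at most its average from this point to the right end of $I_2$. This forces $t\geq\bar p_1-\bar p_2-o(1)$, where the subscripts denote averages over $I_1$ and $I_2$.

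We apply this with $0\in I_1$ and then with $0\in I_2$. By Lemma~\ref{le:iso}(iii) and Fatou's lemma, and after letting $\delta\to0$,
$$\liminf_{a\to0}\frac1a\,\E\big[(\lambda_a-\lambda_0)(1-c(0))\big]\geq\E\big[(2-\bar c_1-\bar c_2)(\bar p_1-\bar p_2)\big].$$
On the right-hand side, $I_1=[-\lambda^{(1)},0]$ and $I_2=[0,\lambda^{(2)}]$, where $\lambda^{(1)},\lambda^{(2)},\omega$ are independent and both lengths have law $\varpi$. Write $z_i=z(\lambda^{(i)})$ and denote complex conjugation by a star. Then
$$\bar c_1+\bar c_2=\mathrm{Re}\big[e^{ik\omega}(z_1^*+z_2)\big],\qquad\bar p_1-\bar p_2=\frac{\lambda^{(1)}+\lambda^{(2)}}2-\frac1k\,\mathrm{Im}\big[e^{ik\omega}(z_2-z_1^*)\big].$$
Averaging over $\omega$, the right-hand side equals $2\sigma^2+k^{-1}\,\mathrm{Im}\big[(\E z(\lambda_0))^2\big]$. Since
$$\E z(\lambda_0)=1-\tfrac12k^2\sigma^4+O(k^4)+i\big(\tfrac12k\sigma^2-\tfrac58k^3\sigma^6+O(k^5)\big),$$
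another application of Fatou's lemma, in $\sigma^2$, yields
\begin{equation}\label{T2}
\limsup_{a\to0}\frac3a\big\langle\E[\lambda_ac(0)]\big\rangle\leq\big\langle-3\sigma^2+\tfrac{21}4k^2\sigma^6+O(k^4)\big\rangle .
\end{equation}

\medskip
\noindent$[5]$ {\em Conclusion.} We insert \eqref{T3}, \eqref{T1} and \eqref{T2} into \eqref{expand}. The terms in $\sigma^2$ cancel, and $-\frac72+\frac{21}4-\frac{15}8=-\frac18$. Hence
$$\limsup_{a\to0}\ a^{-2}\big\langle\Lambda_{\sigma B}(0+)-\sigma^2\big\rangle\leq-\frac{k^2}8\langle\sigma^6\rangle+O(k^4).$$
For $k$ small and then $a$ small, we thus have $\Lambda_{\sigma B}(0+)<\sigma^2$ for some $\sigma^2\in[1,2]$. \qed

\subsubsection{Proof of Proposition~\ref{pr:smooth}}
\noindent$[1]$ {\em Tails.} Fix $r\geq1$. Consider the interval $H=(\hat q(-r),\hat q(r)]$, the measure $\mathfrak m=dq+d(q+w(q))$, and $Z=\mathfrak m(H)$. Let $\mathsf o$ be the oscillation of $U$ on $[\hat q(-r)-1,\hat q(r)]$. From \eqref{smooth}, \eqref{between} and $\mu/2\leq V_\omega''\leq\bar\mu$, we have
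$$O_{\widetilde U}(r)\leq C\mathsf o,\qquad O_{\widetilde U}(r)\leq C(r+Z),\qquad Z\leq4r+C\mathsf o.$$
We write $O^q$ for the oscillation $O_U$ centered at $q$.

Let $x\geq8r$. On the event $\{x\leq Z<2x\}$, every $q\in H$ satisfies $O^q(3x)\geq cx$. Each $q$ belongs to $(\hat q(m-r),\hat q(m+r)]$ for a set of $m$ of measure $2r$. So, by stationarity,
$$x\,\P(x\leq Z<2x)\leq\frac{2r}x\,\E\int_0^x\1_{\{O^q(3x)\geq cx\}}\,\mathfrak m(dq)\leq2r\,\E\Big[\Big(2+\frac{O_U(4x)}x\Big)\1_{\{O_U(4x)\geq cx\}}\Big]\leq CArx^{-4}.$$
Summing over dyadic values gives $\P(Z\geq x)\leq CArx^{-5}$. This proves the required bound on $O_{\widetilde U}(r)$ for $x\geq C_1r$, with $C_1$ a large constant.

For $x<C_1r$, we use
$$\P(O_{\widetilde U}(r)>x)\leq\P(Z\geq8r)+\P\big(O^{\hat q(0)}(9r)>cx\big).$$
The first term is at most $CAr^{-4}\leq CA\,\mathsf t(r,x)$. By \eqref{between}, the set of $m$ such that $\hat q(m)\in[0,r]$ has measure at most $r+CO_U(10r)$. By stationarity, the second term is therefore at most
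$$\E\Big[\Big(1+\frac{CO_U(10r)}r\Big)\1_{\{O_U(10r)>cx\}}\Big]\leq CA\,\mathsf t(r,x).$$
Thus $\widetilde U\in\Tc(CA)$.

\medskip
\noindent$[2]$ {\em Noise.} Let $\mathcal I(\ell)=\int f(q)\1_{\{0<M(q)\leq\ell\}}dq$. Integrating $V_\omega''$ along the completed graph of $\hat q$ gives
$$\tilde u(\ell)-\tilde u(0)=\mathcal I(\ell)-\int_0^\ell V_\omega''(\hat q(m)-m)\,dm .$$
The process $(f(q),M(q)-q)$ is stationary, so $\E\,\mathcal I(\ell)^2=\ell\Lambda_u(\ell)$. Consequently $\sqrt{\varphi(\ell)}\leq\sqrt{\Lambda_u(\ell)}+\bar\mu\sqrt\ell$.

Consider a sequence of pairs in $\Tc(A)$ such that $u-u(0)$ converges in law to $B$. The facts recalled at the beginning of Section~\ref{sec:p1} show that the expectation in \eqref{Lambda} converges for each $r$, and that it is dominated by an integrable function of $r$. Hence $\Lambda_u(\ell_1)\to\Lambda_B(\ell_1)$. Together with \eqref{ell1}, this gives the existence of $\eta$. \qed

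\subsubsection{Proof of Proposition~\ref{pr:average}}
The function $\varphi$ is nondecreasing on $(0,\ell_1]$ with values in $[0,1]$. So one of the numbers $\e=K^{-2i}$, $1\leq i\leq K$, satisfies
\begin{equation}\label{pigeon}
\varphi(K\e)-\varphi(\e/K)\leq1/K .
\end{equation}
We choose it, and we set $\tau^2=1-\varphi(\e)/Q$. Let $u^\circ=u-\tau\zeta$. The variance of $u^\circ(s)-u^\circ(0)$ is
\begin{equation}\label{vario}
s\,\big(\varphi(\e s)-\bar\mu^2\e s\big)/Q .
\end{equation}
It is at most $s$ if $\e s\leq\ell_1$. If $\e s>\ell_1$, the assumption $\Tc(A')$ bounds it by $C(A')\sqrt\e\,s^{3/2}$, which is at most $s^{3/2}$ for large $K$.

Lemma~\ref{le:max}(i), applied to the processes $\tilde u_i(m)+\bar\mu m$, gives $\E\,O_{u^\circ}(r)^2\leq Cr$ for $r\leq1$. For $r\geq1$, we chain dyadically down to lag $1$ and bound the maximum over the remaining unit intervals by the sum of squares:
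$$\big(\E\,O_{u^\circ}(r)^2\big)^{1/2}\leq C\sum_{i\geq0}2^{i/2}(r2^{-i})^{3/4}+C\sqrt r\leq Cr^{3/4}.$$
These constants do not depend on $A'$. The same argument gives $\E\,O_w(r)\leq C(A',K)N^{-1/2}r^{3/4}$ for $r\geq1$.

We now apply Lemma~\ref{le:max}(ii). The increments of $\zeta$ are dominated by those of a Brownian motion. So, for $r\geq1$ and $N$ large,
$$\P(O_U(r)>x)\leq C\Big(\frac{r^{3/4}}x\Big)^{16}+CN\,\P\big(O_{\widetilde U}(\e r)>c\sqrt{N\e}\,x\big)\leq\big(C+C(A',K)N^{-3/2}\big)\,\mathsf t(r,x).$$
This proves that $U\in\Tc(A)$, with $A$ independent of $A'$.

Finally, let $K\to\infty$, with $N$ growing fast enough. By \eqref{pigeon} and \eqref{vario}, the variance of $u^\circ(s)-u^\circ(0)$ is $(1-\tau^2)s+o(1)$ for each $s>0$. The increments of $\tilde u$ have fourth moments bounded in terms of $A'$, so Lyapunov's theorem applies uniformly over $\mathcal O(A')$. The process $\zeta-\zeta(0)$ converges to a Brownian motion. Therefore the finite-dimensional laws of $u-u(0)$ converge to those of $B$. For fixed $r\leq1$ and $x>0$, Lemma~\ref{le:max}(ii) gives $\P(O_{u^\circ}(r)>x)\leq Cr^8x^{-16}+o(1)$, which implies tightness. \qed

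\subsection{Proof of Theorem~\ref{th:net}}\label{sec:p2}
We first build a stationary hierarchy. We then identify it with the maximization of a supermodular function on a finite tree, locate an avalanche, and discretize.

\medskip
\noindent$[1]$ {\em The hierarchy.} Let $(\bar G_i)_{i\in\Z}$ be i.i.d.\ standard Gaussian variables clipped to $[-L,L]$, and let $\xi$ be uniform on $[0,1]$. For a field $h$, we set
$$\tilde w_0^h(m)=\sum_{i\in\Z}\big(\1_{\{\bar G_i+h+m\geq i+\xi\}}-\1_{\{i\leq0\}}\big)-m+\xi+\tfrac12,\qquad\tilde u_0^h=\tilde w_0^h/c_0 .$$
At $h=0$ this is a centered pair, and $|\tilde w_0^0|\leq L+2$. The variable $|\tilde w^0_0(m)|$ is at most $1+\sum_i\1_{\{|\bar G_i|\geq|i+\xi-m|\}}$, which has bounded exponential moments. So this pair belongs to $\Tc(C)$, uniformly in $L$. The number of jumps in an interval of length $\ell\leq1$ has second moment at most $2\ell$. By \eqref{ell1}, the pair thus belongs to $\mathcal O(C)$ if $c_0$ is a large enough constant.

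We take $A$ from Proposition~\ref{pr:average}, then $A'\geq C$ and $\eta$ from Proposition~\ref{pr:smooth}, then $K$ and $N$ large. All of them are now universal constants. For $j=1,\ldots,L$, let $U_j^h$ be the averaged pair built from $N$ copies of $\widetilde U_{j-1}^h$, and let $\widetilde U_j^h$ be its smoothed pair. The parameters $\e_j,\tau_j$ are those given by Proposition~\ref{pr:average} at $h=0$, and the same randomness is used for all $h$. By induction, $U_j^0\in\Tc(A)$ for every $j$. Set
$$\nu_j=\prod_{i\leq j}N\e_i,\qquad\alpha_j=c_0\prod_{i\leq j}(N\e_i^3Q)^{1/2},\qquad\beta_j=\frac{\nu_j}{\alpha_j},$$
and note that
\begin{equation}\label{gainL}
\sqrt{\nu_L}\,\beta_L=c_0^{-1}N^LQ^{-L/2}.
\end{equation}

The field only shifts the laws. At level $0$, we have $\tilde w_0^h(m)=\tilde w_0^0(m+h)+h$. By \eqref{shift}, adding a constant $c$ to $u$ adds $(c,c/\mu)$ to $\widetilde U$, in law. By induction, $U_j^h$ has the law of $U_j^0+(\beta_jh,\chi_jh)$, where $\chi_0=1$ and
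$$0\leq\frac{\chi_j}{\beta_j}\leq\Big(\frac{\chi_{j-1}}{\beta_{j-1}}+\frac1\mu\Big)\sqrt{\frac Q{N\e_j}} .$$
We choose $N$ so large that $\chi_j/\beta_j\leq10^{-3}$ for all $j\geq1$.

Since $U_L^0\in\Tc(A)$, there is a constant $\Delta$ such that, with probability at least $0.9$, we have $O_{U_L^0}(r)\leq r/100$ for all $r\geq\Delta$. We set $h_1=4\Delta/\beta_L$.

\medskip
\noindent$[2]$ {\em A finite tree.} Consider the $N$-ary tree of depth $L$ underlying this construction. Each vertex of level $j\geq1$ carries a variable $q\in[-R_j,R_j]$. Each vertex of level $0$ carries bits $(s_i)_{|i|\leq R}$, which will be the leaves. Define recursively
\begin{align*}
\widetilde\Hc_0(m)&=\frac1{c_0}\Big[\sum_{|i|\leq R}s_i(\bar G_i+h+m-i-\xi)-\frac{m^2}2+\big(\xi-R-\tfrac12\big)m\Big],\\
\Hc_j(q)&=(N\e_j^3Q)^{-1/2}\sum_{\rm children}\widetilde\Hc_{j-1}(\e_jq)+\tau_j\int_0^q\zeta,\qquad\widetilde\Hc_j(m)=\Hc_j(q)-V_\omega(q-m),
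\end{align*}
where each vertex has its own $\bar G$, $\xi$, $\zeta$, $\omega$ and variables. The root variable is restricted to $\Delta\Z$, and the objective is
$$\mathcal F_h=\alpha_L\big[\Hc_L(q)-q^2/2+\xi'q\big],$$
with $\xi'$ uniform on $[0,\Delta]$. In $\mathcal F_h$, each term $s_i(\bar G_i+h)$ has coefficient $1$. Since $V_\omega$ is convex, $\mathcal F_h$ is supermodular in all the variables and in $h$.

Fix the root variable $q$ and maximize over the others. Assume that the maximizers of Step~1 lie in the allowed ranges. Then, by induction:
\begin{itemize}
\item the maximal value of $\Hc_L(q)$ is $\int_0^qu_L^h$, up to a term that does not depend on $q$;
\item the number of bits equal to $1$ in the largest maximizer is $\nu_L(q+w_L^h(q))$, up to a term that depends neither on $q$ nor on $h$.
\end{itemize}

We now choose the ranges so that this holds for all $|h|\leq2h_1$ and $|q|\leq R_L$, with probability tending to $1$. By Lemma~\ref{le:entropy}, $u_j^0(0)$ and $\tilde u^0_j(0)$ are sub-Gaussian with parameter $\sigma_j$, where $\sigma_0=CL$ and $\sigma_j^2=\sigma_{j-1}^2/(\e_jQ)+K^2$. Take
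$$R_L=C\sigma_L\sqrt L,\qquad R_{j-1}=\e_jR_j+C\sigma_{j-1}\sqrt L\quad(j\geq2),\qquad R=\lceil\e_1R_1\rceil+L+4 .$$
By monotonicity in $(m,h)$, it suffices to check each vertex at its two extreme values of $(m,h)$, which are deterministic. At such values $|\hat q(m)-m|\leq C(1+|\tilde u_j^h(m)|)$, and $\beta_j|h|\leq8\Delta$. A union bound over the vertices proves the claim.

Let $\delta_j=\e_1\cdots\e_j$. Then $\delta_j\sigma_j\leq(\e_j/Q)^{1/2}\delta_{j-1}\sigma_{j-1}+K\delta_j$, so $\sum_j\delta_j\sigma_j\leq CL$. Therefore $R\leq CL^{3/2}$ and
\begin{equation}\label{leaves}
|\Lc|=N^L(2R+1)\leq CL^{3/2}N^L .
\end{equation}
With probability tending to $1$, none of the Gaussian variables attached to the leaves is clipped.

\medskip
\noindent$[3]$ {\em The avalanche.} We say that $q\in\Delta\Z$ is {\em good} if:
\begin{itemize}
\item[(i)] the oscillation of $U_L^0$ on $[q-r,q+r]$ is at most $r/100$ for all $r\geq\Delta$;
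\item[(ii)] $[w_L^0(q+\Delta)-w_L^{-h_1}(q+\Delta)]+[w_L^{2h_1}(q)-w_L^0(q)]\leq0.49\Delta$;
\item[(iii)] $u_L^0(q)+\xi'-q\in[0,\Delta/4]$.
\end{itemize}
The left-hand side of (ii) is nonnegative, with mean $3\chi_Lh_1\leq0.012\Delta$. So (i) and (ii) hold together with probability at least $0.8$. By stationarity and the choice of $\xi'$, the expected number of good points is at least $0.8/4$.

By (i) and (iii), a good point $q_*$ beats every other root value at $h=0$ by at least $\alpha_L\Delta^2/5$, and it beats $q_*+\Delta$ by at most $\alpha_L\Delta^2$. In particular it is unique. The tail bound on $u_L^0(0)$ shows that $|q_*|\leq R_L-\Delta$, except with probability $o(1)$. So, with probability at least $1/10$, a good point exists in this range and the events of Step~2 hold. We work on this event.

Let $z^+$ be the largest maximizer at field $-h_1$ with root $q_*+\Delta$. Let $z^-$ be the largest maximizer at field $2h_1$ with root $q_*$. Let $\Cc$ be the set of bits equal to $1$ in $z^+$ and to $0$ in $z^-$. By (i) and (ii),
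$$|\Cc|\geq s_*:=\nu_L\Delta/2 .$$

Take $\gamma=\min(h_1,\alpha_L\Delta^2/5)/3$, and let $z$ be within $2\gamma$ of the maximum of $\mathcal F_h$, for some $h\in[0,h_1]$. If $h=0$, the root of $z$ is $q_*$.

The derivative in $h$ of the maximal value at a fixed root is the number of bits equal to $1$. Hence, between the fields $0$ and $h_1$, the root value $q_*+\Delta$ gains at least $h_1s_*=2\alpha_L\Delta^2$ on $q_*$, while smaller root values gain nothing on $q_*$. So, if $h=h_1$, the root of $z$ is at least $q_*+\Delta$.

Assume now that the root of $z$ is at most $q_*$. By supermodularity,
$$\mathcal F_h(z\vee z^-)-\mathcal F_h(z^-)\geq\mathcal F_h(z)-\mathcal F_h(z\wedge z^-)\geq-2\gamma .$$
Raising the field to $2h_1$ makes the left-hand side nonpositive, since $z\vee z^-$ has root $q_*$. It also adds at least $h_1>2\gamma$ for each bit equal to $1$ in $z$ and to $0$ in $z^-$. So there is no such bit, and $z$ vanishes on $\Cc$. Symmetrically, if the root of $z$ is at least $q_*+\Delta$, comparison with $z^+$ shows that $z$ equals $1$ on $\Cc$.

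\medskip
\noindent$[4]$ {\em Discretization.} All the ranges and Lipschitz constants are at most $e^{CL}$. Restricting the non-root real variables to grids of mesh $e^{-C'L}$ therefore changes the maximum by less than $\gamma$. As in \cite{Ishikawa}, we encode a variable $q$ by the nodes $\1_{\{q\geq t\}}$, one for each grid point $t$ except the smallest.

A supermodular function of two such variables is a sum of terms that are linear in the nodes and of products of two nodes. The coefficients of these products are the mixed second differences, which are nonnegative. For consecutive nodes $x,x'$ of the same variable, the order $x'\leq x$ is enforced by the term $e^{C''L}(xx'-x')$, which has the same form. We obtain a network in which, on the event of Step~3, every $\gamma$-optimal set encodes a configuration within $2\gamma$ of the maximum of $\mathcal F_h$.

We list the nodes of the root in increasing order, and $v_j$ is the node $\1_{\{q\geq q_*+\Delta\}}$. Step~3 gives (a), (b) and (c). Finally, by \eqref{gainL} and \eqref{leaves},
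$$\frac{\sqrt{s_*}}{|\Lc|h_1}\geq cL^{-3/2}Q^{-L/2},$$
which proves \eqref{merit}. \qed

\subsection{Proof of Theorem~\ref{th:cov}}\label{sec:p3}
We take the network of Theorem~\ref{th:net} and an integer $b\geq e^{C_0L}$, where $C_0$ is a large constant. We set
$$t_0=\frac1{100},\qquad\varsigma=\Big(\frac{bt_0}{1+t_0}\Big)^{1/2},\qquad c_b=\frac b2\log(1+t_0),\qquad\bar a_v=a_v+\sum_{e\ni v}J_e .$$

\medskip
\noindent$[1]$ {\em The code.} The logarithm of the size of an alphabet is called its length, and sizes are rounded up to integers. We draw independent uniform symbols:
\begin{itemize}
\item one of length $\varsigma J_e$ for each pair $e$;
\item a private one of length $c_b-\varsigma\bar a_v$ for each leaf $v$;
\item a private one of length $\varsigma|\bar a_v|$ for each other node $v$.
\end{itemize}
The {\em message} $M_v$ of a node consists of its private symbol and of the symbols of the pairs containing it. Each leaf has a codebook $X_v$, which assigns independent $\mathcal N(0,I_b)$ vectors to its possible messages. Each other node has a uniformly random hash function, from its messages to an alphabet of length $\varsigma(|\bar a_v|+\bar a_v)$.

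Let $\mathcal D$ collect the weights, the codebooks, the hash functions and the hash values of the true messages. Let $\theta=(X_v(M_v))_{v\in\Lc}$. Given $\mathcal D$, this vector has a finitely supported law. We observe $Y_t=t\theta+W_t$, where $W$ is a Brownian motion, and we set $\Sigma_t=\mathrm{Cov}(\theta\,|\,\mathcal D,Y_t)$.

For a leaf $v$, let $\iota_v(t)$ be the log-likelihood ratio of $Y_{t,v}$ under the true codeword $\theta_v$ against its Gaussian marginal law:
$$\iota_v(t)=\langle\theta_v,Y_{t,v}\rangle-\frac t2|\theta_v|^2+\frac b2\log(1+t)-\frac{|Y_{t,v}|^2}{2(1+t)} .$$
It is a sum of $b$ i.i.d.\ quadratic forms in Gaussian variables, with mean $\frac b2\log(1+t)$ and variance $bt/(1+t)$. By the Berry--Esseen theorem in Wasserstein distance, we can realize the variables $G_v$, independently of the weights, so that $\E|G_v-(\iota_v(t_0)-c_b)/\varsigma|\leq Cb^{-1/2}$. Let $\mathcal E$ be the event where the conclusion of Theorem~\ref{th:net} holds and where these differences add up to at most $\gamma/10$. Then $\P(\mathcal E)\geq1/11$.

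Put $h(t)=\frac b{2\varsigma}\log\frac{1+t}{1+t_0}$ and define $t_1$ by $h(t_1)=h_1$. Then
\begin{equation}\label{window}
t_1-t_0\leq Ch_1/\sqrt b .
\end{equation}

\medskip
\noindent$[2]$ {\em The posterior.} Fix $t\in[t_0,t_1]$. The weight of a configuration of symbols is its posterior probability divided by that of the true configuration. For $T\subset\Vc$, let $\mathcal S_T$ be the set of configurations that agree with the truth except, possibly, on the private symbols of $T$ and on the pairs contained in $T$. Define $f(T)$ as $\log|\mathcal S_T|$, minus the hash lengths of the nodes of $T\setminus\Lc$, minus $\sum_{v\in T\cap\Lc}\iota_v(t)$. We need two bounds.

First, let $\mathcal W_T$ be the total weight of the configurations whose messages differ from the truth exactly on $T$. They belong to $\mathcal S_T$. On $T$, their codewords and hash values are independent of the true ones and of $Y$. So the conditional expectation of $\mathcal W_T$ is at most $e^{f(T)}$, and $\P(\mathcal W_T>e^{f(T)+x})\leq e^{-x}$.

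Second, let $\mathcal W'_T$ be the total weight of $\mathcal S_T$, and condition on the symbols that are fixed in $\mathcal S_T$. Then $\mathcal W'_Te^{-f(T)}$ is a likelihood ratio. It compares the true law with the law under which the observations and hash values at the nodes of $T$ are independent of the codebooks and hash functions, and follow their marginal laws. Hence $\P(\mathcal W'_T<e^{f(T)-x})\leq e^{-x}$.

We take $x=b^{1/3}$ and a union bound over $T$. Outside an event of probability at most $e^{-b^c}$, the sets $T$ with $f(T)<\max f-3b^{1/3}$ have total posterior mass at most $\epsilon_b:=e^{-b^{1/4}}$.

We also discard the following events, each of probability at most $e^{-b^c}$:
\begin{itemize}
\item some leaf has $|\iota_v(t)-\iota_v(t_0)-\varsigma h(t)|>b^{1/3}$ (this centered sum has standard deviation $O(b^{1/4})$ by \eqref{window});
\item some leaf has $|\theta_v|^2\notin[0.9b,1.1b]$;
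\item some leaf has another codeword $x'$ with $\langle x',\theta_v\rangle>b/2$ (a codebook has at most $e^{bt_0}$ words).
\end{itemize}
Let $\mathcal B_t$ be the union of all the discarded events. The lengths were chosen so that, on $\mathcal E\setminus\mathcal B_t$ and for every $T$,
$$\Big|\frac{f(T)}\varsigma-\big[F_{h(t)}(\Vc\setminus T)-F_{h(t)}(\Vc)\big]\Big|\leq\frac\gamma4 .$$
So, on $\mathcal E\setminus\mathcal B_t$, with posterior probability at least $1-\epsilon_b$, {\em the set of nodes where a posterior draw agrees with the true messages is $\gamma$-optimal at $h(t)$.}

Let $p_t(v)$ be the posterior probability of the true value of $M_v$. Suppose that $p_t(v_j)\in[1/4,3/4]$, on $\mathcal E\setminus\mathcal B_t$. By (c), a posterior draw $\theta'$ has probability at least $1/5$ of agreeing with $\theta$ on all the leaves of $\Cc$, and probability at least $1/5$ of differing on all of them. Between these two cases, $\sum_{v\in\Cc}\langle\theta'_v,\theta_v\rangle$ differs by at least $0.4b|\Cc|$. Therefore, in this situation,
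\begin{equation}\label{eigen}
\|\Sigma_t\|\geq\lambda_*:=c\,s_*b .
\end{equation}

\medskip
\noindent$[3]$ {\em Duration of the crossing.} Let $\hat v$ be the first node of the list whose message has no posterior atom of mass at least $1-\epsilon_b$ at time $t_0$, or $v_p$ if there is none. It is a function of $(\mathcal D,Y_{t_0})$. The probability that some node has such an atom at a false value is at most $|\Vc|\epsilon_b$. So (a) and (b) show that, with probability at least $1/12$, the event $\mathcal E$ holds, $\hat v=v_j$, and $p_t:=p_t(\hat v)$ goes from at most $\epsilon_b$ at $t_0$ to at least $1-\epsilon_b$ at $t_1$.

Let $\rho_t=\E[\theta\,|\,\mathcal D,Y_t,M_{\hat v}]-\E[\theta\,|\,\mathcal D,Y_t]$, where $\hat v$ is treated as fixed. Then $p_t|\rho_t|^2\leq\|\Sigma_t\|$. In the filtration generated by $\mathcal D$, $M_{\hat v}$ and $Y$, Bayes' formula and It\^o's formula give, for $t\geq t_0$,
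$$d\log p_t=\langle\rho_t,d\widetilde W_t\rangle+\tfrac12|\rho_t|^2dt,$$
where $\widetilde W$ is the innovation Brownian motion. In the clock $\int|\rho_t|^2dt$, the process $\log p_t$ is thus a Brownian motion with drift $1/2$. After it first reaches $1/2$, the process $p_t$ therefore stays in $[1/4,3/4]$ during a clock time at least $c$, except with probability $1/24$. Consequently,
$$\E\Big[\1_{\mathcal E\cap\{\hat v=v_j\}}\int_{t_0}^{t_1}\|\Sigma_t\|\,\1_{\{1/4\leq p_t\leq3/4\}}\,dt\Big]\geq c .$$
By the Cauchy--Schwarz inequality, $\E[\|\Sigma_t\|\1_{\mathcal B_t}]\leq C|\Lc|b\,e^{-b^c/2}$, which is negligible. Using \eqref{window} and \eqref{eigen}, we obtain a time $t\in[t_0,t_1]$ such that
\begin{equation}\label{onecopy}
\E\big[\|\Sigma_t\|\,\1_{\{\|\Sigma_t\|\geq\lambda_*\}}\big]\geq c\sqrt b/h_1 .
\end{equation}

\medskip
\noindent$[4]$ {\em Independent copies.} Let $X_1,\ldots,X_{N'}$ be i.i.d.\ and nonnegative. Then
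$$\E\max_iX_i\geq c\min\big(\lambda_*,\ N'\,\E[X_1\1_{\{X_1\geq\lambda_*\}}]\big).$$
This is clear if $N'\P(X_1\geq\lambda_*)\geq1$. Otherwise, it follows by considering the event where exactly one variable is at least $\lambda_*$.

We take $N'=\lceil s_*h_1\sqrt b\rceil$ independent copies of the code. The posterior covariance is block diagonal, so by \eqref{onecopy} its expected norm is at least $cs_*b$. The dimension is
$$d_b=N'|\Lc|b\leq2s_*|\Lc|h_1b^{3/2}.$$
The observation $Y_t/\sqrt t$ is $\sqrt t\,\theta$ plus a standard Gaussian vector. Except with probability $e^{-cb}$, all the codewords have squared norm at most $4b$, in which case $\sqrt t\,\theta$ is supported in the ball of radius $\sqrt{d_b}$. Fixing a favorable value of the side information and using \eqref{merit}, we get
$$\Gamma(d_b)\geq cs_*b\geq c\,d_b^{2/3}\Big(\frac{\sqrt{s_*}}{|\Lc|h_1}\Big)^{2/3}\geq c\,d_b^{2/3}e^{2cL/3}.$$

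Given a large $d$, we choose $L=\lfloor c'\log d\rfloor$, with $c'$ so small that $d_b\leq d$ for $b=\lceil e^{C_0L}\rceil$. We then take the largest $b$ such that $d_b\leq d$, so that $d_b\geq cd$. Since $\Gamma$ is nondecreasing and $\Gamma(1)>0$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:rates}}\label{sec:p4}
We fix a prior that attains $\Gamma(d)$ up to a factor $2$. Let $\Sigma(Y)$ be its posterior covariance and $\mathbf u(Y)$ a leading unit eigenvector. Each minimax risk is at least the corresponding Bayes risk, which is the expected posterior variance of the target. This gives at once $\mathcal R_L(d)\geq\Gamma(d)/2$.

In the Gaussian model, we take the mean $\theta/\sqrt n$, whose norm is at most $1$ if $n\geq d$. Let $Y=n^{-1/2}\sum_iX_i$, which is sufficient, and $\mathcal G(S)=\{x:\langle\mathbf u(Y),x\rangle\geq0\}$. The probability of this event is the normal distribution function evaluated at $\langle\mathbf u(Y),\theta\rangle/\sqrt n\in[-1,1]$. Its posterior variance is therefore at least $c\|\Sigma(Y)\|/n$.

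For the discrete model, it suffices to treat an alphabet $\{1,\ldots,d\}\times\{\pm1\}$ of size $2d$. If $\mathbf O$ is a uniformly random rotation and $\mathbf u$ is a unit vector, the $\ell_1$-norm of $\mathbf{Ou}$ has second moment at least $2d/\pi$. So, after a suitable rotation of the prior,
\begin{equation}\label{signs}
\E\max_{\mathbf f\in\{\pm1\}^d}\mathbf f^\top\Sigma(Y)\mathbf f\geq c\,d\,\Gamma(d).
\end{equation}
We consider the distributions
$$P_\theta(i,s)=\frac{1+s\theta_i\sqrt{d/n}}{2d}.$$
Let $n_i$ be the number of observations with first coordinate $i$, let $T_i$ be the sum of their signs, and put $\hat Y_i=T_i\sqrt{d/n}$. With $\delta_i=\theta'_i\sqrt{d/n}$, the log-likelihood at $\theta'$ is, up to a constant,
$$\sum_i\Big[T_i\,\mathrm{artanh}\,\delta_i+\frac{n_i}2\log(1-\delta_i^2)\Big]=\langle\theta',\hat Y\rangle-\frac{|\theta'|^2}2+r(\theta').$$
By Taylor's formula, $\E\sup_{|\theta'|\leq\sqrt d}|r(\theta')|\leq Cd^C/\sqrt n$.

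Given $\theta$ and $(n_i)$, the $T_i$ are independent sums of i.i.d.\ signs. By the Berry--Esseen theorem in Wasserstein distance, $\hat Y$ can be coupled with $Y=\theta+Z$ so that $\E|\hat Y-Y|\leq Cd^C/\sqrt n$. The log-likelihoods given $S$ and given $Y$ are then uniformly close on the support of the prior, which has radius $\sqrt d$. It follows that
$$\E\|\mathrm{Cov}(\theta\,|\,S)-\Sigma(Y)\|\leq Cd^C/\sqrt n .$$
For $n\geq Cd^{C}$, with a larger $C$, inequality \eqref{signs} thus also holds for $\mathrm{Cov}(\theta\,|\,S)$. Let $\mathbf f(S)$ attain the maximum, and let $\mathcal G(S)=\{(i,s):s=\mathbf f_i(S)\}$. Then
$$P_\theta(\mathcal G(S))=\frac12+\frac{\langle\mathbf f(S),\theta\rangle}{2\sqrt{dn}},$$
and the expected posterior variance of this quantity is at least $c\,\Gamma(d)/n$. We conclude with Theorem~\ref{th:cov}. \qed

\appendix
\section{Proofs of technical results}
\subsection{Proof of Lemma~\ref{le:max}}
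For (i), symmetrization reduces the problem to the process $\sum_i\gamma_iX_i(t)$, with i.i.d.\ standard Gaussian multipliers $\gamma_i$. Given the $X_i$, its increment between $s<t$ has variance
$$\sum_i(X_i(t)-X_i(s))^2\leq\sum_iX_i(t)^2-\sum_iX_i(s)^2 .$$
The Sudakov--Fernique inequality compares it with a Brownian motion run up to time $\sum_iX_i(r)^2$, and Gaussian concentration gives the bound on the second moment.

For (ii), let $\Xi^*$ be the largest uniform norm of the partial sums. Doob's inequality gives $\P(\Xi^*>t)\leq\E\,\Xi/t$. The Hoffmann-J{\o}rgensen inequality \cite[Proposition~6.7]{LT} gives
$$\P(\Xi^*>4t)\leq\P(\Xi^*>t)^2+N\,\P(\sup|X_1|>t).$$
We iterate the latter four times. \qed

\subsection{Proof of Lemma~\ref{le:entropy}}
We condition on $\omega$. By the Lax--Oleinik formula \cite[Section~11.4]{Dafermos}, $\tilde u$ is the entropy solution at time $1$, with bounded initial datum $u$, of the scalar conservation law with flux $-V_\omega^*$, where $V^*_\omega$ is the Legendre transform of $V_\omega$. The entropy inequality for the convex function $x\mapsto e^{tx}$ gives
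$$\int_{-r}^re^{t\tilde u}\leq\int_{-r}^re^{tu}+O(1),$$
where the remainder is a bounded boundary flux. We take expectations, divide by $2r$ and let $r\to\infty$. \qed

\subsection{Proof of Lemma~\ref{le:iso}}
Call $q$ a {\em contact point} if $\int y$ touches its convex minorant at $q$. Equivalently, every average of $y$ over an interval ending at $q$ is at most every average over an interval starting at $q$. Adding a nonincreasing function can only destroy contact points, which gives (ii).

By Brownian scaling and Blumenthal's zero-one law, a given point is almost surely not a contact point. At an endpoint of a block that is interior to the domain, $y$ equals the level of the block, which is the average of $y$ over it. So a block of length $\lambda$ forces $B$ to oscillate by $c\lambda$ on it. This gives the moment bounds.

Almost surely, no level $h$ has three contact points. Otherwise, the minima of $q\mapsto\int_0^q(y-h)$ over three disjoint closed intervals with rational endpoints would coincide. There is a unique level at which the first minimum equals the second, and a unique level at which the second equals the third. Add to $y$ a multiple of a smooth nonnegative bump supported between the last two intervals. This leaves the first level unchanged and moves the second one strictly monotonically. By the Cameron--Martin theorem, the two levels are almost surely distinct. The optimal interval in the max--min formula for $\iso\,y(q)$ is therefore unique, and the rest of (i) follows from the envelope theorem.

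For (iii), the inverse of $\iso\,y$ is the inverse Lagrangian function of Burgers' equation with Brownian initial velocity. Take $\mu=1$. For a Brownian velocity on the positive half-line, Bertoin \cite{Bertoin} proved that the increments of this function on the positive half-line form a subordinator, distributed as the first-passage process of $q+\sigma B(q)$. This subordinator has no drift, and its L\'evy measure is
$$(2\pi\sigma^2)^{-1/2}\lambda^{-3/2}e^{-\lambda/(2\sigma^2)}d\lambda=\lambda^{-1}\varpi(d\lambda).$$
Its jumps are the blocks. Seen from a point that tends to $+\infty$, the blocks converge to those of the two-sided problem, by the moment bounds above. By renewal theory, they also converge to the stationary version of the subordinator, which is the process described in (iii). The case of a general $\mu$ follows by dividing $y$ by $\mu$. \qed

\begin{thebibliography}{99}\small
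\bibitem{AGHSV} B. Axelrod, S. Garg, Y. Han, V. Sharan and G. Valiant (2024). On the statistical complexity of sample amplification. {\em Ann. Statist.} 52.
\bibitem{AGSV} B. Axelrod, S. Garg, V. Sharan and G. Valiant (2020). Sample amplification: increasing dataset size even when learning is impossible. {\em Proc. ICML}.
\bibitem{Bertoin} J. Bertoin (1998). The inviscid Burgers equation with Brownian initial velocity. {\em Comm. Math. Phys.} 193, 397--406.
\bibitem{Dafermos} C. M. Dafermos (2016). {\em Hyperbolic Conservation Laws in Continuum Physics}, 4th ed. Springer.
\bibitem{Eldan} R. Eldan (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\em Geom. Funct. Anal.} 23, 532--569.
\bibitem{FKMT} V. Feldman, S. Kale, M. Majid and K. Talwar (2026). Data-dependent probability estimation via sample amplification. arXiv:2611.28399.
\bibitem{GNSW1} M. Gastpar, I. Nachum, J. Shafer and T. Weinberger (2024). Fantastic generalization measures are nowhere to be found. {\em Proc. ICLR}.
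\bibitem{GNSW2} M. Gastpar, I. Nachum, J. Shafer and T. Weinberger (2024). Which algorithms have tight generalization bounds? Preprint.
\bibitem{Ishikawa} H. Ishikawa (2003). Exact optimization for Markov random fields with convex priors. {\em IEEE Trans. Pattern Anal. Mach. Intell.} 25, 1333--1336.
\bibitem{LDW} P. Le Doussal and K. J. Wiese (2012). First-principles derivation of static avalanche-size distributions. {\em Phys. Rev. E} 85, 061102.
\bibitem{LT} M. Ledoux and M. Talagrand (1991). {\em Probability in Banach Spaces}. Springer.
\bibitem{MS} G. Menon and R. Srinivasan (2010). Kinetic theory and Lax equations for shock clustering and Burgers turbulence. {\em J. Stat. Phys.} 140.
\bibitem{MW} M. Meyer and M. Woodroofe (2000). On the degrees of freedom in shape-restricted regression. {\em Ann. Statist.} 28, 1083--1104.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u (2010). Channel coding rate in the finite blocklength regime. {\em IEEE Trans. Inform. Theory} 56, 2307--2359.
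\bibitem{Sinai} Ya. G. Sinai (1992). Statistics of shocks in solutions of inviscid Burgers equation. {\em Comm. Math. Phys.} 148, 601--621.
\bibitem{Tanner} R. M. Tanner (1981). A recursive approach to low complexity codes. {\em IEEE Trans. Inform. Theory} 27, 533--547.
\bibitem{VH} S. Verd\'u and T. S. Han (1994). A general formula for channel capacity. {\em IEEE Trans. Inform. Theory} 40, 1147--1157.
\end{thebibliography}

\end{document}
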